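\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\coh}{\mathrm{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\RR}{\mathrm{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
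\newtheorem*{assumptionstar}{Assumption $(*)$}
\numberwithin{equation}{section}

\subjclass[2020]{Primary 14D05, 14J17; Secondary 13A35, 14B07, 14F30, 14G20}
\keywords{monodromy, normal singularities, mixed characteristic, Milnor fiber, Witt vector cohomology, Frobenius slopes}

\title[Monodromy and slopes of normal singularities]{Monodromy and Frobenius slopes of normal singularities in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the monodromy and the Frobenius slopes of a smooth proper variety over a discretely valued field of mixed characteristic by invariants of the singularities of its reduction. For a surface with arbitrary normal reduction, the monodromy operator has rank at most twice the sum of the geometric genera of the singular points. Moreover Steenbrink's formulas for the Hodge numbers of a Milnor fiber hold as inequalities for its Frobenius slopes. In any dimension $n$ we prove global bounds of the same kind for isolated Cohen--Macaulay singularities, in terms of the $p$-torsion of their Witt vector local cohomology. In particular $N^{n-1}=0$ when the singularities are rational and quasi-$F$-split. No assumption is made on $p$, on the ramification or on the smoothing component. The proof combines a dimension count for Cartier modules with the Cohen--Macaulayness of absolute integral closures and weak admissibility.
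\end{abstract}

\maketitle
\begingroup\small\tableofcontents\endgroup

\section{Introduction}

Let $\Lambda$ be a complete discrete valuation ring with fraction field $K$ of characteristic zero and perfect residue field $k$ of characteristic $p$. Let $\X/\Lambda$ be a proper flat model of a smooth variety $X/K$ of dimension $n$. For $\ell\neq p$, an open subgroup of inertia acts on $\coh^n(X_{\Kbar},\Ql)$ through the exponential of a nilpotent operator $N$. We ask how large $N$ can be when only the singularities of $\X_k$ are known.

Over a complex disc, Hodge theory gives an answer. Let $M$ be the Milnor fiber of a smoothing of a normal surface singularity of geometric genus $p_g$, and let $E$ be the reduced exceptional curve of a normal crossings resolution. Steenbrink's results \cite{Ste83} give
\begin{equation}\label{eq: steenbrink}
\dim \mathrm{Gr}^0_F\coh^2_c(M)=p_g,\qquad \dim \mathrm{Gr}^0_F\coh^2(M)=p_g-h^1(E,\Oo_E).
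\end{equation}
It follows that a projective degeneration of surfaces with normal special fiber has $\rk N\le 2\sum p_g$. In any dimension, Du Bois singularities create no vanishing cycles in $\mathrm{Gr}^0_F$ \cite{Ste81}, and rational singularities force $N^{n-1}=0$ by a theorem of Kerr--Laza--Saito \cite[Cor.\ 1]{KLS22}. The proofs use semistable reduction and vanishing theorems from Hodge theory.

In mixed characteristic, Kountouridis \cite{Kou23} treats surfaces with a rational singularity whose deformation lies in the Artin component. For $p>5$ he shows that inertia acts through a Weyl group. His method rests on simultaneous resolution, and he leaves open whether the monodromy is finite on the other components. There is also a global result of Berthelot--Esnault--R\"ulling \cite{BER12}: if $\X$ is regular and $\coh^i(X,\Oo_X)=0$, then $\X_k$ has no Frobenius slopes less than $1$ in degree $i$.

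In this paper we prove an arithmetic form of Steenbrink's theorem for all smoothings of all normal surface singularities, and extend its global consequences to every dimension. The Hodge number $\dim\mathrm{Gr}_F^0$ is replaced by
\[
\nu(D)=\sum_{\lambda<1}(1-\lambda),
\]
where $\lambda$ runs with multiplicity over the slopes of an $F$-isocrystal $D$. If the slopes are nonnegative, then $\nu(D)\le h$ says that the Newton polygon of $D$ lies above the polygon with $h$ slopes $0$ and all other slopes $1$.

\subsection{Main results.} By a \emph{degeneration} we mean a proper flat $\Lambda$-scheme $\X$ whose generic fiber $X$ is smooth and geometrically connected of dimension $n\geq 2$. We write $D(X)=D_{\mathrm{pst}}(\coh^n(X_{\Kbar},\Q_p))$. The geometric genus of a normal surface singularity with resolution $\rho$ is $p_g=\len \RR^1\rho_*\Oo$.

\begin{Thm}[Section \ref{section: surfaces}]\label{thm: surfaces}
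Let $k$ be algebraically closed and let $\X/\Lambda$ be a degeneration of surfaces with $\X_k$ normal. Let $\widetilde{X}\to\X_k$ be a resolution. Then, summing over the singular points of $\X_k$:
\begin{itemize}
\item[(i)] the operator $N$ on $\coh^2(X_{\Kbar},\Ql)$ satisfies $\rk N\le 2\sum_x p_g(x)$;
\item[(ii)] $0\le \nu(D(X))-\nu(\coh^2_{\mathrm{crys}}(\widetilde X)_{\Q})\le \sum_x p_g(x)$.
\end{itemize}
\end{Thm}

The case $p_g=0$ of (i) answers the question of \cite{Kou23}: the monodromy is finite for every rational singularity, on every smoothing component.

There is also a purely local statement. Suppose $k=\mathbb{F}_q$ and fix a $p$-adic valuation on $\overline{\Q}_\ell$ with $v(q)=1$. The slopes of an $\ell$-adic Galois representation are the valuations of the eigenvalues of a geometric Frobenius element. They do not change under finite extension of $K$, and they define $\nu$ as before. For $x\in\X(k)$, the cohomology groups of the $\ell$-adic Milnor fiber are $\coh^i(M)=(\RR^i\Psi\Ql)_x$ and $\coh^i_c(M)=\coh^i_x(\X_{\overline k},\RR\Psi\Ql)$.

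\begin{Thm}[Section \ref{section: milnor}]\label{thm: milnor}
Let $k$ be finite, let $\X/\Lambda$ be flat of finite type with smooth generic fiber, and let $x\in\X(k)$ be a normal surface singularity of $\X_k$. Then
\[
\nu(\coh^2_c(M))\le p_g,\qquad \nu(\coh^2(M))\le p_g-h^1(E,\Oo_E).
\]
\end{Thm}

In higher dimension we work under the following hypothesis. It holds for all normal surfaces and for all Cohen--Macaulay varieties with isolated singularities.

\begin{assumptionstar} The special fiber $\X_k$ is Cohen--Macaulay, and it is $F$-rational outside a finite set of closed points.
\end{assumptionstar}

Two invariants of the special fiber enter. The \emph{unipotent genus} $u(x)$ of a closed point is the dimension of the space of classes in $\coh^n_x(\Oo_{\X_k})$ that lift to $p$-power torsion classes in $\coh^n_x(W\Oo_{\X_k})$. It is finite under $(*)$ and vanishes at $F$-injective and at quasi-$F$-split points. For surfaces it equals $p_g-h^1(E,\Oo_E)$ (Proposition \ref{prop: u for surfaces}). The second invariant is
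\[
e(\X_k)=\nu\Big(\ker\big(\coh^n(\X_k,W\Oo)_{\Q}\to \coh^n(\widetilde X,W\Oo)_{\Q}\big)\Big),
\]
where $\widetilde X\to \X_k$ is any alteration with $\widetilde X$ smooth.

\begin{Thm}[Section \ref{section: proof main}]\label{thm: main}
Let $k$ be algebraically closed and let $\X/\Lambda$ be a degeneration satisfying $(*)$.
\begin{itemize}
\item[(i)] There is a map of $F$-isocrystals $\mathrm{sp}\colon\coh^n(\X_k,W\Oo)_{\Q}\to D(X)^{<1}$ to the part of slope less than $1$, with
\[
\nu(\coker \mathrm{sp})\le \sum_x u(x),\qquad \nu(\ker\mathrm{sp})\le e(\X_k).
\]
\item[(ii)] On $\coh^n(X_{\Kbar},\Ql)$ we have $\rk N^{n-1}\le 2e(\X_k)+2\sum_x u(x)$.
\end{itemize}
\end{Thm}

\begin{Cor}\label{cor: rational}
Suppose in addition that $\X_k$ has a resolution $\rho\colon\widetilde X\to\X_k$ with $\RR\rho_*\Oo=\Oo$, and that $u(x)=0$ for all $x$. Then
\[
D(X)^{<1}\simeq \coh^n_{\mathrm{crys}}(\widetilde X)^{<1}_{\Q},\qquad N^{n-1}=0 \text{ on } \coh^n(X_{\Kbar},\Ql).
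\]
This applies to every degeneration of threefolds with $\Q$-factorial klt special fiber if $p>42$.
\end{Cor}

\begin{Rem} If $\X$ is projective and $\X_k$ has isolated singularities, then $\X$ has a hyperplane section that is smooth over $\Lambda$. By weak Lefschetz and duality, only the middle cohomology of $X$ can then be ramified.
\end{Rem}

The next example shows that the slope bounds are sharp and that they cannot be equalities in general.

\begin{ex}[Cones over Fermat curves] Let $p\nmid d$ and
\[
\X=\{x^d+y^d+z^d=\pi^dw^d\}\subset\mathbb{P}^3_\Lambda ,
\]
where $\pi$ is a uniformizer. The special fiber is a cone, and $\coh^2(\X_k,W\Oo)_{\Q}=0$. Its vertex has $p_g=\binom d3$ and $u=\binom{d}{3}-\binom{d-1}{2}=\binom{d-1}{3}$. The generic fiber is a Fermat surface. If $p\equiv 1\bmod d$, its good reduction is ordinary and $\nu(\coker\mathrm{sp})=\binom{d-1}{3}=u$. If $p\equiv -1\bmod d$, its good reduction is supersingular and $\coker\mathrm{sp}=0$.
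\end{ex}

\subsection{Proof outline.} Let $R$ be the completed local ring of $\X$ at a singular point $x$, and let $R^+$ be its absolute integral closure. We study the Cartier modules
\[
T_j=\ker\big(\coh^{n+1}_\m(W(\pi^jR))\to \coh^{n+1}_\m(W(\pi^jR^+))\big).
\]
Using Bhatt's theorem that $R^+$ is Cohen--Macaulay \cite{Bha20}, we show that they have finite dimension in the sense of formal groups. The inclusion of ideals gives a map $T_1\to T_0$. Its source is $p$-power torsion, and its kernel lies in the local cohomology of the special fiber. The kernel therefore has dimension at most $u(x)$. Multiplication by the Teichm\"uller element $[\pi]$ goes the other way and shows $\dim T_0\le\dim T_1$. So the cokernel also has dimension at most $u(x)$, and $\nu(T_0)\le u(x)$.

It remains to find the vanishing cycles of slope less than $1$ inside $T_0$. Over $\mathbb{C}$ the corresponding step is Grauert--Riemenschneider vanishing. We replace it by a statement about a semistable alteration: a Witt cohomology class whose ghost components are torsion restricts to a torsion class on the special fiber. This follows from weak admissibility of Hyodo--Kato cohomology. Finally, the two lowest rows of the weight spectral sequence convert the slope bound into a bound on $N^{n-1}$.

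Several ingredients have precedents. Witt vector cohomology of singular varieties and its relation to rational singularities were studied in \cite{BBE07,BE08}, and weak admissibility was applied to it in \cite{BER12}. The Euler characteristic of Verschiebung is the device behind Crew's formula \cite{Cre85}. Baudin \cite{Bau25} proves Witt vector forms of Grauert--Riemenschneider vanishing in characteristic $p$ by a different method. The module $T_0$ is a mixed characteristic analogue of the quasi-tight closure of \cite{TWY24}. For an $F$-rational special fiber it vanishes, by the deformation argument of Fedder--Watanabe and Ma--Schwede \cite{FW89,MS21}. That argument does not cover even the rational double points in small characteristic, and inversion of adjunction fails for quasi-$F$-splittings \cite{KTY22}. The dimension count takes its place.

\subsection*{Organization of the paper.} Section \ref{section: witt} introduces the unipotent genus and computes it for surfaces. Section \ref{section: local} proves the bound on $\nu(T_0)$. Section \ref{section: ghost} contains the input from $p$-adic Hodge theory. Section \ref{section: main} proves Theorem \ref{thm: main}, and Section \ref{section: applications} deduces the other results.

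\subsection*{Notations.}
\begin{itemize}
\item[\textbullet] The field $k$ is algebraically closed, except in Theorem \ref{thm: alteration} and Section \ref{section: milnor}. We write $W=W(k)$, $K_0=W[1/p]$ and $\sigma$ for their Frobenius.
\item[\textbullet] $\pi$ is a uniformizer of $\Lambda$, and $e_K$ is the absolute ramification index.
\item[\textbullet] $M_{\Q}=M\otimes\Q$, and $M_{\mathrm{tors}}$ is the $p$-power torsion of $M$. The kernel of an operator $a$ on $M$ is $M[a]$.
\item[\textbullet] We omit the Tate twist in the target of $N$.
\end{itemize}

\section{Witt vector cohomology and the unipotent genus}\label{section: witt}

We set up a dimension theory for modules with a Verschiebung (Sections \ref{section: modules}--\ref{section: witt cohomology}) and apply it to singularities in characteristic $p$ (Sections \ref{section: u}--\ref{section: u surfaces}).

\subsection{Modules of finite dimension.}\label{section: modules} Let $\mathbb{E}=W_\sigma[\![V]\!]$ be the noetherian ring of power series with $aV=V\sigma(a)$ for $a\in W$. All lengths are taken over $W$.

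\begin{Def} An $\mathbb{E}$-module $M$ is \emph{finite-dimensional} if it is finitely generated and $M/VM$ has finite length. We then set
\[
\dim M=\len M/VM-\len M[V].
\]
\end{Def}

If $M$ is $V$-adically separated and $M/VM$ has finite length, then finite generation is automatic, because $\mathbb{E}$ is $V$-adically complete.

\begin{Lemma}\label{lemma: dimension} Let $M$ be finite-dimensional.
\begin{itemize}
\item[(i)] Subquotients of $M$ are finite-dimensional. The function $\dim$ is finite, nonnegative and additive in exact sequences.
\item[(ii)] $M_{\Q}$ is an $F$-isocrystal with slopes less than $1$, for $F=pV^{-1}$. The number $\nu(M):=\nu(M_{\Q})$ equals $\dim(M/M_{\mathrm{tors}})$. In particular $\nu(M)\le \dim M$.
\end{itemize}
\end{Lemma}

\begin{proof} Since $M$ is noetherian, $M[V^\infty]=M[V^r]$ for some $r$. This submodule meets $V^rM$ trivially, so it has finite length. The snake lemma now gives stability under subquotients and additivity. Modules of finite length have dimension $0$. Hence $\dim M=\len \overline M/V\overline M$ for $\overline M=M/M[V^\infty]$. This proves (i), and shows that a module of dimension $0$ has finite length.

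For (ii) we may assume $M_{\mathrm{tors}}=0$, so that $M[V]=0$. By additivity $\dim M/pM=0$. Thus $M/pM$ has finite length and $M$ is finite free over $W$. The operator $V$ is topologically nilpotent, and $\len M/VM$ is the sum of its slopes $1-\lambda$.
\end{proof}

\subsection{Witt vector cohomology.}\label{section: witt cohomology} Let $I$ be an ideal sheaf on a $\Lambda$-scheme $S$, and let $W_r(I)\subset W_r\Oo_S$ consist of the Witt vectors with components in $I$. There are exact sequences
\begin{equation}\label{eq: devissage}
\begin{gathered}
0\to W_{r}(I)\xrightarrow{V}W_{r+1}(I)\to I\to 0,\\
0\to I\xrightarrow{V^r}W_{r+1}(I)\to W_r(I)\to0 .
\end{gathered}
\end{equation}
For $Z\subset S$ closed we \emph{define} $\coh^i_Z(S,W(I))=\varprojlim_r\coh^i_Z(S,W_r(I))$. This is a $V$-adically separated $\mathbb{E}$-module, through the canonical map $W\to W(W)\to W(\Lambda)$. The image of a class in $\coh^i_Z(S,I)$ is its \emph{leading term}. We will use that $\varprojlim$ is exact on systems of finitely generated $W$-modules, such as the $\coh^i(S,W_r(I))$ for $S$ proper over $\Lambda$.

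Let $S$ be proper over $k$. Then $\coh^i(S,W\Oo)$ is finite-dimensional, and $\coh^i(S,W\Oo)_{\Q}$ is functorially the slope $<1$ part of $\coh^i_{\mathrm{rig}}(S)$ \cite[Thm.\ 1.1]{BBE07}. It is invariant under finite universal homeomorphisms, and it takes quotients by finite groups to invariants. Pullback along an alteration of smooth proper varieties is injective by Poincar\'e duality. Any two smooth alterations are dominated by a third, so the kernel defining $e(\X_k)$ does not depend on $\widetilde X$.

\subsection{The unipotent genus.}\label{section: u} Let $(A,\m)$ be the local ring of a Cohen--Macaulay $k$-variety of dimension $n$ at a closed point $x$, or its completion. Set $H=\coh^n_\m(WA)$. By (\ref{eq: devissage}), $V$ is injective on $H$ with cokernel $\coh^n_\m(A)$.

\begin{Def} The \emph{unipotent genus} $u(A)=u(x)$ is the dimension over $k$ of the space of leading terms of elements of $H_{\mathrm{tors}}$. Equivalently, $u(A)=\len H_{\mathrm{tors}}/VH_{\mathrm{tors}}$.
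\end{Def}

The name comes from \cite{AM77}: one can view $H$ as the Cartier module of an infinite-dimensional formal group, and $H_{\mathrm{tors}}$ as its unipotent part.

\begin{Lemma}\label{lemma: u basics} If $A$ is $F$-rational on the punctured spectrum, then $u(A)$ is finite. If $A$ is $F$-injective or quasi-$F$-split, then $u(A)=0$.
\end{Lemma}

\begin{proof} We have $p=VF=FV$ on $H$, and $V$ is injective. So a torsion class is killed by a power of $F$, and so is its leading term. This settles the $F$-injective case. It also places the leading term in the tight closure $0^*\subset\coh^n_\m(A)$. If $A$ is $F$-rational on the punctured spectrum, then $0^*$ has finite length \cite{Smi95}.

Quasi-$F$-split means \cite{Yob19} that for some $r$ there is a $W_rA$-linear map $\psi\colon F_*W_rA\to A$ such that $\psi\circ F$ is the projection $W_rA\to A$. Then $Fh=0$ implies $h=Vh'$, and again $Fh'=0$. Hence $h\in\bigcap_j V^jH=0$, so $H_{\mathrm{tors}}=0$.
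\end{proof}

\subsection{Surface singularities.}\label{section: u surfaces} Let $A$ be a normal surface singularity and $S\to\Spec A$ a resolution whose reduced exceptional curve $E$ has simple normal crossings. Set $P_A=\coh^1(S,W\Oo)$.

\begin{Prop}\label{prop: u for surfaces} We have $\nu(P_A)=h^1(E,\Oo_E)$ and $u(A)=p_g-h^1(E,\Oo_E)$.
\end{Prop}

\begin{proof} The groups $\coh^i_E(S,\Oo)$ vanish for $i\le 1$ \cite[\S2]{Lip78}, and coherent sheaves on $S$ have no $\coh^2$. By (\ref{eq: devissage}) we get an exact sequence
\[
0\to P_A\to \coh^2_\m(WA)\to \coh^2_E(S,W\Oo).
\]
The operator $V$ is injective on each term, and $P_A/VP_A=\coh^1(S,\Oo)$. Thus $\dim P_A=p_g$.

We claim that $\coh^2_E(S,W\Oo)$ is torsion-free. Serre's exact sequence
\[
0\to W_r\Oo\xrightarrow{F}W_r\Oo\xrightarrow{F^{r-1}d}B_r\Omega^1_S\to0
\]
identifies the kernel of $F$ on $\coh^2_E(S,W_r\Oo)$ with $\coh^1_E(S,B_r\Omega^1)$. Here $B_r\Omega^1$ is a subbundle of $F^r_*\Omega^1$ (see \cite[0.2.2, I.3.11]{Ill79}). So this group embeds in $\coh^1_E(S,\Omega^1)$, which has finite length because it is dual to $\coh^1(S,T_S\otimes\omega_S)$. The bound is independent of $r$, so the kernel of $F$ on $\coh^2_E(S,W\Oo)$ has finite length. On this kernel $V$ is injective, hence bijective, and the kernel is zero by separatedness. As $p=VF$, the claim follows.

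Therefore $\coh^2_\m(WA)_{\mathrm{tors}}=(P_A)_{\mathrm{tors}}$, and $u(A)=p_g-\nu(P_A)$ by Lemma \ref{lemma: dimension}.

Finally choose a divisor $Z$ with support $E$ and $\coh^1(S,\Oo(-Z))=0$; a large anti-ample divisor will do. Then $P_A=\coh^1(Z,W\Oo)$, so $\nu(P_A)=\nu(\coh^1_{\mathrm{rig}}(E))$. Each independent loop in the dual graph contributes $1$, and each component contributes its genus. The total is $h^1(E,\Oo_E)$.
\end{proof}

\section{Local cohomology of the total space}\label{section: local}

The goal of this section is Theorem \ref{thm: local}, the main local result. Let $\X/\Lambda$ be flat of finite type and of relative dimension $n\ge2$. We call a closed point $y\in\X_k$ \emph{admissible} if it has a neighborhood in which the generic fiber is smooth and the special fiber satisfies $(*)$. This property is stable under finite extensions of $\Lambda$, which do not change the special fiber.

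Fix an admissible point $y$ and put $R=\widehat\Oo_{\X,y}$ and $A=R/\pi R$. These rings are normal and Cohen--Macaulay. Let $R^+$ be the absolute integral closure of $R$.

\begin{Thm}[Bhatt {\cite[Thms.\ 5.1 and 3.1]{Bha20}}]\label{thm: bhatt} We have $\coh^i_\m(R^+)=0$ for $i\le n$. If $Y\to\Spec R$ is a proper birational morphism with $Y$ integral, and $Y^+$ is the absolute integral closure of $Y$, then $R^+/p\simeq \RR\Gamma(Y^+,\Oo/p)$.
\end{Thm}

\subsection{A finiteness statement.} Set $L=\ker\big(\coh^{n+1}_\m(R)\to\coh^{n+1}_\m(R^+)\big)$. The use of discriminants in the next proof follows Ma--Schwede \cite[\S5]{MS21}.

\begin{Lemma}\label{lemma: finite length} The module $L$ has finite length.
\end{Lemma}

\begin{proof} Since $\coh^n_\m(R)$ and $\coh^n_\m(R^+)$ vanish, $L[\pi]$ is the kernel of $\coh^n_\m(A)\to\coh^n_\m(R^+/\pi)$. The ring $R^+/\pi$ maps to $A^+$, so this kernel lies in the tight closure $0^*$, which has finite length. It remains to show that a power of $\pi$ kills $L$. For this it suffices to find, for each maximal ideal $\mathfrak q$ of $R[1/\pi]$, an element of $R\setminus\mathfrak q$ that kills $L$.

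The ideal $\mathfrak q$ corresponds to a closed point $z\in\X_K$ specializing to $y$. Shrink $\X$ and embed it in an affine space over $\Lambda$ with $y$ at the origin. Choose linear forms $g=(g_1,\dots,g_n)$ over $\Lambda$ such that:
\begin{itemize}
\item[(a)] their reductions are a system of parameters of $A$;
\item[(b)] $g\colon\X_K\to\mathbb{A}^n_K$ is \'etale along $g^{-1}(g(z))$.
\end{itemize}
Condition (b) holds on a dense Zariski open set of coefficients, by Bertini's theorem in characteristic zero. Condition (a) holds on a nonempty union of residue discs, which is Zariski dense. So such a $g$ exists.

The ring $R$ is finite free over $P=\Lambda[\![g_1,\dots,g_n]\!]$, say with basis $r_1,\dots,r_m$. Let $\tau_1,\dots,\tau_m$ be $P$-automorphisms of $R^+$ that restrict to the $m$ distinct $P$-embeddings of $R$. By (b), the discriminant $\delta=\det(\tau_j(r_i))^2\in P$ is not in $\mathfrak q$.

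Write $\eta\in L$ as $\sum r_i\otimes\eta_i$ with $\eta_i\in\coh^{n+1}_\m(P)$. Applying $\tau_j$ gives $\sum_i\tau_j(r_i)\eta_i=0$ in $\coh^{n+1}_\m(R^+)$ for every $j$. By Cramer's rule, $\delta\eta_i=0$ in that module. The map $P\to R^+$ is pure by the direct summand theorem \cite{And18}, so $\delta\eta_i=0$ in $\coh^{n+1}_\m(P)$. Hence $\delta L=0$.
\end{proof}

\subsection{The dimension count.} For $j\ge0$ set
\[
H_j=\coh^{n+1}_\m(W(\pi^jR)),\quad H_j^+=\coh^{n+1}_\m(W(\pi^jR^+)),\quad T_j=\ker(H_j\to H_j^+).
\]
The modules $\pi^jR\simeq R$ and $\pi^jR^+\simeq R^+$ have local cohomology only in degree $n+1$. So $V$ is injective on $H_j$ and $H_j^+$, and $H_j/VH_j=\coh^{n+1}_\m(\pi^jR)$. Injectivity on $H_j^+$ gives
\begin{equation}\label{eq: saturated}
T_j\cap VH_j=VT_j .
\end{equation}
Take leading terms and use the isomorphism $\pi^{-j}\colon\pi^jR\to R$. This identifies $T_j/VT_j$ with a $W$-submodule $L_j\subset L$. By Lemma \ref{lemma: finite length}, $T_j$ is finite-dimensional and $\dim T_j=\len L_j$.

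\begin{Lemma}\label{lemma: T1} We have $\dim T_0\le\dim T_1$, and $T_1$ is killed by a power of $p$.
\end{Lemma}

\begin{proof} Multiplication by $[\pi]$ is an additive map of sheaves $W_r\Oo\to W_r(\pi\Oo)$, on both $\Spec R$ and $\Spec R^+$. It therefore maps $T_0$ to $T_1$. On leading terms it is the isomorphism $\pi\colon R\to\pi R$. Hence $L_0\subset L_1$, which proves the first claim.

For the second, let $w_i(a)=\sum_{t\le i}p^ta_t^{p^{i-t}}$ be the ghost components. Over a $p$-torsion-free ring $\Oo$, the map
\[
W_r(p^2\Oo)\to(p^2\Oo)^{\oplus r},\qquad a\mapsto \big(p^{-i}w_i(a)\big)_{0\le i<r}
\]
is well defined, because $2p^s-s\geq2$ for $s\ge0$. It is additive. It is bijective because its $i$-th coordinate is $a_i$ plus a function of $a_0,\dots,a_{i-1}$. These isomorphisms are functorial, so $T_{2e_K}\simeq\prod_{i\ge0}L$ as groups. Thus a power of $p$ kills $T_{2e_K}$.

For $j\ge1$, the ideal $J=\pi^j\Oo/\pi^{j+1}\Oo$ has square zero. So addition in $W_r(J)$ is componentwise, and $pW_r(J)=0$. This means $pW_r(\pi^j\Oo)\subset W_r(\pi^{j+1}\Oo)$. Consequently multiplication by $p^{2e_K-1}$ on $T_1$ factors through $T_{2e_K}$.
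\end{proof}

\begin{Thm}\label{thm: local} For every admissible point $y$ we have $\nu(T_0)\le u(y)$.
\end{Thm}

\begin{proof} Consider the sequence $0\to W_r(\pi R)\to W_rR\to W_rA\to0$. Since $\coh^n_\m(W_rR)=0$, it identifies $H=\coh^n_\m(WA)$ with the kernel of $H_1\to H_0$. So the induced $\mathbb{E}$-linear map $\iota\colon T_1\to T_0$ has kernel $T_1\cap H$.

By Lemma \ref{lemma: T1}, $\ker\iota\subset H_{\mathrm{tors}}$. By (\ref{eq: saturated}), $\ker\iota\cap VH=V\ker\iota$. Hence $\ker\iota/V\ker\iota$ embeds in the space of leading terms of $H_{\mathrm{tors}}$, and $\dim\ker\iota\le u(y)$. As $T_1$ is torsion, Lemmas \ref{lemma: dimension} and \ref{lemma: T1} give
\[
\nu(T_0)=\nu(\coker\iota)\le\dim\coker\iota=\dim T_0-\dim T_1+\dim\ker\iota\le u(y).\qedhere
\]
\end{proof}

\section{Ghost components on semistable schemes}\label{section: ghost}

Here we prove the substitute for Grauert--Riemenschneider vanishing, Proposition \ref{prop: ghost}. Throughout, $Y/\Lambda$ is projective and strictly semistable, with the log structure defined by $Y_k$. We fix a degree $i$.

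\subsection{Hyodo--Kato cohomology.}\label{section: HK} Let $D$ be the rational log crystalline cohomology of $Y_k$ over $W$ in degree $i$, with Frobenius $\varphi$ and monodromy operator $N_p$. Let $S$ be the $p$-adically completed divided power envelope of $W[t]\to\Lambda/p$, $t\mapsto\pi$. It has the log structure defined by $t$ and the Frobenius $t\mapsto t^p$. Let $\mathcal M$ be the log crystalline cohomology of $Y\otimes\Lambda/p$ over $S$ in degree $i$. We use three standard results; the last two are recalled in the proof of \cite[Thm.\ 2.1]{BER12}.
\begin{itemize}
\item[(HK1)] The map $\mathcal M_{\Q}\to D$ given by $t\mapsto0$ has a $\varphi$-equivariant $K_0$-linear section $s$. Composing $s$ with $t\mapsto\pi$ gives the isomorphism $D\otimes_{K_0}K\simeq\coh^i_{\mathrm{dR}}(Y_K)$ (\cite[\S5]{HK94}, \cite[\S4.4]{Tsu99}).
\item[(HK2)] With the Hodge filtration, $D$ is weakly admissible (\cite[Thm.\ 0.2]{Tsu99}, \cite[5.4.2]{Fon94}).
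\item[(HK3)] Evaluation on the divided power thickenings $W_r(Y_k)$, which is the edge map of the slope spectral sequence, gives an isomorphism $D^{<1}\simeq\coh^i(Y_k,W\Oo)_{\Q}$ (\cite[\S4]{HK94}).
\end{itemize}

Let $\theta\colon D\to\coh^i_{\mathrm{dR}}(Y_K)\to\coh^i(Y_K,\Oo)$ be the projection modulo $\mathrm{Fil}^1$.

\begin{Lemma}\label{lemma: weak admissibility} \emph{(i)} A $\varphi$-stable subspace $D'\subset D^{<1}$ with $\theta(D')=0$ is zero.

\emph{(ii)} If $d\in D^{<1}$ and the sequence $p^{-j}\theta(\varphi^jd)$, $j\geq 0$, is bounded, then $d=0$.
\end{Lemma}

\begin{proof} The operator $N_p$ lowers slopes by $1$, and the slopes of $D$ are nonnegative. So $N_pD'=0$, and $D'$ is a $(\varphi,N_p)$-submodule. If $D'\ne0$ lies in $\mathrm{Fil}^1$, its Hodge and Newton numbers satisfy $t_H(D')\ge\dim_{K_0} D'>t_N(D')$. This contradicts (HK2), and proves (i).

The elements $d$ as in (ii) form a $\varphi$-stable subspace $D'$. Choose a $W$-lattice $M\subset D'$. There is a bounded set $B$ such that $p^{-j}\theta(\varphi^jM)\subset B$ for all $j$. For $d\in D'$, the elements $d_j=p^j\varphi^{-j}d$ tend to zero because the slopes are less than $1$. Hence $\theta(d)=p^{-j}\theta(\varphi^jd_j)$ tends to zero. So $\theta(D')=0$, and (i) applies.
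\end{proof}

\subsection{Classes with torsion ghost components.} The ghost components induce maps $w_j\colon\coh^i(Y,W\Oo)\to\coh^i(Y,\Oo)$.

\begin{Prop}\label{prop: ghost} Let $z\in\coh^i(Y,W\Oo)$. If $w_j(z)$ is torsion for every $j$, then $z$ restricts to zero in $\coh^i(Y_k,W\Oo)_{\Q}$.
\end{Prop}

\begin{proof} We first lift the map in (HK3) to $Y$. The kernel of $W_r\Oo_Y\to\Oo_Y/p$ is $VW_{r-1}\Oo_Y+pW_r\Oo_Y$. It has divided powers, and these are unique because $W_r\Oo_Y$ is $p$-torsion-free. Lift the log structure of $Y$ by Teichm\"uller representatives, and define $S\to W_r(\Lambda)$ by $t\mapsto[\pi]$. Then each $\Spec(W_r\Oo_Y/p^m)$ is an object of the log crystalline site of $Y\otimes\Lambda/p$ over $S$. Evaluating on these objects and taking the limit over $m$ and $r$ gives
\[
\mathrm{ev}\colon\mathcal M\to\coh^i(Y,W\Oo).
\]

The Witt Frobenius $F\colon W_{r+1}\Oo_Y\to W_r\Oo_Y$ lifts the Frobenius of $\Oo_Y/p$ and sends $[a]$ to $[a]^p$. Hence $F\circ\mathrm{ev}=\mathrm{ev}\circ\varphi$. The maps from $W_r\Oo_Y$ to $\Oo_Y$ and to $W_r\Oo_{Y_k}$ lie over $t\mapsto\pi$ and $t\mapsto0$. Since $w_j=w_0\circ F^j$, we obtain for $d\in D$
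\begin{equation}\label{eq: ghost}
w_j(\mathrm{ev}(s(d)))=\theta(\varphi^jd).
\end{equation}
Likewise, the restriction of $\mathrm{ev}(s(d))$ to $Y_k$ is the image of $d$ under the map in (HK3).

Now let $d\in D^{<1}$ correspond to the restriction of $z$. Then $\mathrm{ev}(s(d))-z$ comes from $\coh^i(Y,W(\pi\Oo))_{\Q}$. Choose an integer $c$ with $c\ge a-p^a/e_K$ for all $a\ge0$. For $j\ge c$, the map $w_j$ sends $W_{j+1}(\pi\Oo)$ into $p^{j-c}\Oo$. So the sequence $p^{-j}w_j(\mathrm{ev}(s(d))-z)$ is bounded in $\coh^i(Y_K,\Oo)$. By hypothesis and (\ref{eq: ghost}), this sequence is $p^{-j}\theta(\varphi^jd)$. Lemma \ref{lemma: weak admissibility} (ii) gives $d=0$.
\end{proof}

\section{Vanishing cycles of slope less than one}\label{section: main}

We now relate the modules $T_0$ to the cohomology of an alteration, and prove Theorem \ref{thm: main}.

\subsection{Galois alterations.} We use the equivariant form of de Jong's theorem due to Gabber and Vidal. It holds for any perfect residue field.

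\begin{Thm}[{\cite{dJ97}, \cite[Prop.\ 4.4.1]{Vid04}; see also \cite[Lemme 3.8]{Zhe09}}]\label{thm: alteration} Let $\X/\Lambda$ be proper and flat with geometrically integral generic fiber. After a finite extension of $\Lambda$, there exist a projective strictly semistable $Y/\Lambda$ with geometrically connected generic fiber, a finite group $G$ acting on $Y$ over $\Lambda$, and a $G$-invariant morphism $Y\to\X$ such that $Y/G\to\X$ is birational.
\end{Thm}

In the references the group may also act on the extension of $\Lambda$; our $G$ is the kernel of that action. We make this extension and normalize $\X$, which changes nothing near admissible points. Write $Y'=Y/G$ and $f\colon Y'\to\X$, and let $n\ge 2$ be the relative dimension. The map $Y_k/G\to Y'_k$ is a finite universal homeomorphism, so
\begin{equation}\label{eq: invariants}
\coh^n(Y'_k,W\Oo)_{\Q}=\coh^n(Y_k,W\Oo)_{\Q}^G .
\end{equation}
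Set
\[
\Phi=\coker\big(\coh^n(\X_k,W\Oo)_{\Q}\to\coh^n(Y'_k,W\Oo)_{\Q}\big).
\]
For a closed point $y\in\X$ put $Z_y=f^{-1}(y)$. Restriction gives a map $\Phi\to\coh^n(Z_y,W\Oo)_{\Q}$.

\subsection{Localization at closed points.} Since $f_*W_r\Oo=W_r\Oo$, the cone of $W_r\Oo_{\X}\to\RR f_*W_r\Oo_{Y'}$ is $C_r=\tau_{\ge1}\RR f_*W_r\Oo_{Y'}$. Set
\[
\mathcal V_y=\varprojlim_r\coh^n_y(\X,C_r).
\]
The fibers of $\X/\Lambda$ have dimension $n$, so $\coh^{n+1}(\X,W_r\Oo)=0$. Hence $\coh^n(\X,C_r)$ is the cokernel of $\coh^n(\X,W_r\Oo)\to\coh^n(Y',W_r\Oo)$. For the same reason $\coh^n(Y',W_r\Oo)$ surjects onto $\coh^n(Y'_k,W_r\Oo)$. We obtain $K_0$-linear maps commuting with $V$,
\[
\alpha_y\colon(\mathcal V_y)_{\Q}\longrightarrow\big(\varprojlim_r\coh^n(\X,C_r)\big)_{\Q}\twoheadrightarrow\Phi .
\]

\begin{Prop}\label{prop: localization} With the above notations:
\begin{itemize}
\item[(i)] If $y$ is admissible, then $\nu(\im\alpha_y)\le u(y)$.
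\item[(ii)] $\im\alpha_y$ surjects onto $\coh^n(Z_y,W\Oo)_{\Q}$.
\item[(iii)] $\Phi$ is the sum of the subspaces $\im\alpha_y$ over the closed points $y$.
\end{itemize}
\end{Prop}

\begin{proof} For (i), let $R=\widehat\Oo_{\X,y}$. As $R$ has depth $n+1$, there are exact sequences
\[
0\to\coh^n_{Z_y}(Y',W_r\Oo)\to\coh^n_y(\X,C_r)\xrightarrow{\partial}\coh^{n+1}_\m(W_rR)\to\coh^{n+1}_{Z_y}(Y',W_r\Oo).
\]
Let $Y^+$ be the absolute integral closure of $Y'\times_{\X}\Spec R$. By Theorem \ref{thm: bhatt}, $p$ is invertible on the cone of $R^+\to\RR\Gamma(Y^+,\Oo)$, so this cone has no local cohomology at $\m$. By (\ref{eq: devissage}), $\coh^{n+1}_\m(W_rR^+)$ is then the cohomology of $W_r\Oo_{Y^+}$ with supports over $y$. Thus $\coh^{n+1}_\m(W_rR)\to\coh^{n+1}_\m(W_rR^+)$ factors through the last arrow above. It follows that $\partial(\mathcal V_y)\subset T_0$.

Suppose $h\in\mathcal V_y$ and $\partial h=0$. Then $h$ comes from $\coh^n_{Z_y}(Y',W\Oo)$. Let $z\in\coh^n(Y',W\Oo)$ be the resulting class, so that $\alpha_y(h)$ is represented by $z|_{Y'_k}$. The ghost components of $z$ come from cohomology with supports in the special fiber, so they are torsion. Apply Proposition \ref{prop: ghost} to the pullback of $z$ to $Y$. Together with (\ref{eq: invariants}) it gives $\alpha_y(h)=0$.

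So $\im\alpha_y$ is a subquotient of the isocrystal $(T_0)_{\Q}$, and (i) follows from Theorem \ref{thm: local}.

For (ii) and (iii) we first work at level $r=1$. Let $b\ge1$. The sheaf $\RR^bf_*\Oo$ is supported where the fibers of $f$ have dimension at least $b$. As $f$ is birational, this locus has codimension at least $b+1$, hence dimension at most $n-b$. By Grothendieck vanishing,
\begin{equation}\label{eq: top degree}
\coh^{n+1}_y(\X,C_1)=\coh^{n+1}(\X,C_1)=0 .
\end{equation}

On the punctured spectrum of $\Oo_{\X,y}$ these supports have dimension at most $n-b-1$, so $C_1$ has no $\coh^n$ there. Hence $\coh^n_y(\X,C_1)$ surjects onto $(\RR^nf_*\Oo)_y$. The latter surjects onto $\coh^n(Z_y,\Oo)$, because $\dim Z_y\le n$.

The same bound on supports holds after removing all closed points from $\X$. Therefore $\varinjlim_\Sigma\coh^n(\X\setminus\Sigma,C_1)=0$, where $\Sigma$ runs over the finite sets of closed points. Since $\coh^n(\X,C_1)$ is finitely generated, $\bigoplus_{y\in\Sigma}\coh^n_y(\X,C_1)$ surjects onto it for some finite $\Sigma$.

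To pass to the limit, use (\ref{eq: devissage}) and (\ref{eq: top degree}). Each of the systems $\coh^n_y(\X,C_r)$, $\coh^n(\X,C_r)$ and $\coh^n(Z_y,W_r\Oo)$ has exact sequences
\[
M_1\xrightarrow{V^r}M_{r+1}\to M_r\to0 .
\]
A map of such systems that is surjective for $r=1$ is surjective on inverse limits: lift a preimage from level $r$ to level $r+1$ and correct it by an element of $V^rM_1$. This proves (ii) and (iii).
\end{proof}

\subsection{Proof of the main theorem.}\label{section: proof main}

\begin{proof}[Proof of Theorem \ref{thm: main}] The statements are insensitive to finite extensions of $\Lambda$, so we may use $Y$ and $G$ as above. By $(*)$, every closed point of $\X$ is admissible, and $\X_k$ is normal and irreducible.

\emph{Slopes.} Let $D$ be the Hyodo--Kato cohomology of $Y$ in degree $n$. Pullback and trace make $\coh^n(X_{\Kbar},\Q_p)$ a direct summand of $\coh^n(Y_{\Kbar},\Q_p)^G$. The semistable comparison theorem \cite{Tsu99} turns this into a decomposition $D^G=D(X)\oplus D_1$ of filtered $(\varphi,N_p)$-modules.

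The variety $Y'_K$ has quotient singularities, which are rational, and it is birational to $X$. So $\coh^n(Y_K,\Oo)^G=\coh^n(X,\Oo)$, which means $\theta(D_1)=0$. By Lemma \ref{lemma: weak admissibility} (i) we have $D_1^{<1}=0$. Then (HK3) and (\ref{eq: invariants}) give
\[
D(X)^{<1}=\coh^n(Y_k,W\Oo)^G_{\Q}=\coh^n(Y'_k,W\Oo)_{\Q}.
\]
Define $\mathrm{sp}=f^*$. Its cokernel is $\Phi$, and $\nu(\Phi)\le\sum_xu(x)$ by Proposition \ref{prop: localization} (i) and (iii).

Choose a component $\widetilde X$ of $Y_k$ that dominates $\X_k$. It is a smooth alteration of $\X_k$. Let $\mathcal E$ be the kernel of $\coh^n(\X_k,W\Oo)_{\Q}\to\coh^n(\widetilde X,W\Oo)_{\Q}$, so that $\nu(\mathcal E)=e(\X_k)$. Since $\ker\mathrm{sp}\subset\mathcal E$, part (i) follows.

\emph{Monodromy.} It suffices to bound the rank of $N^{n-1}$ on $H=\coh^n(Y_{\Kbar},\Ql)^G$, which contains $\coh^n(X_{\Kbar},\Ql)$. Let $Y^{(a)}$ be the disjoint union of the $(a+1)$-fold intersections of components of $Y_k$.

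The weight spectral sequence of \cite{RZ82} (see \cite[\S2]{Sai03}) is $G$-equivariant. It gives a filtration $0=M_{-1}\subset M_0\subset\dots\subset M_{2n}=H$ with $NM_j\subset M_{j-2}$, and $M_j/M_{j-1}$ is a subquotient of $(E_2^{n-j,j})^G$. For $j=0,1$, the $j$-th row of $E_1$ is the \v{C}ech complex $\coh^j(Y^{(\bullet)},\Ql)$, and the row $2n-j$ is its dual. Put $m_j=\dim (E_2^{n-j,j})^G$. Then $M_{2n-2}$ has codimension at most $m_0+m_1$, and $N^{n-1}$ maps it into $M_0$. Hence
\begin{equation}\label{eq: rank}
\rk N^{n-1}\le 2m_0+m_1 .
\end{equation}

We compare with the spectral sequence $E_1^{a,j}=\coh^j_{\mathrm{crys}}(Y^{(a)})_{\Q}\Rightarrow\coh^{a+j}_{\mathrm{rig}}(Y_k)$, which degenerates at $E_2$ \cite{Nak12}. Take $G$-invariants and slopes less than $1$ in the step of its filtration with graded pieces $E_2^{n,0}$ and $E_2^{n-1,1}$. This gives a sub-isocrystal $U\subset D(X)^{<1}$.

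In both spectral sequences, row $0$ is the cochain complex of the dual complex of $Y_k$. So it contributes $m_0$ to $\nu(U)$. Row $1$ is obtained by applying an exact functor to the complex of abelian varieties $\mathrm{Pic}^0_{\mathrm{red}}(Y^{(\bullet)})$. Let $B$ be the $G$-invariant part of the cohomology of this complex in degree $n-1$, in the isogeny category. Then $m_1=2\dim B$, and row $1$ contributes $\nu(\coh^1_{\mathrm{crys}}(B)_{\Q})=\dim B$ to $\nu(U)$. So (\ref{eq: rank}) reads $\rk N^{n-1}\le2\nu(U)$.

As $n\ge2$, the classes in $U$ restrict to zero on every component of $Y_k$. Thus $\mathrm{sp}^{-1}(U)\subset\mathcal E$, and
\[
\nu(U)\le\nu(\mathcal E)+\nu(\Phi)\le e(\X_k)+\sum_xu(x).\qedhere
\]
\end{proof}

\section{Surfaces and rational singularities}\label{section: applications}

We deduce the remaining statements of the introduction.

\subsection{Degenerations of surfaces.}\label{section: surfaces}

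\begin{proof}[Proof of Theorem \ref{thm: surfaces}] Blowing up a point of $\widetilde X$ only adds the slope $1$. We may therefore assume that $\widetilde X\to\X_k$ is an isomorphism over the smooth locus and has simple normal crossings exceptional curves. Let $P_x$ be the module of Section \ref{section: u surfaces} at a singular point $x$. The Leray spectral sequence gives an exact sequence
\[
\bigoplus_xP_x\to\coh^2(\X_k,W\Oo)\to\coh^2(\widetilde X,W\Oo)\to0 .
\]
So $e(\X_k)\le\sum_x\nu(P_x)$. By Proposition \ref{prop: u for surfaces},
\[
e(\X_k)+\sum_xu(x)\le\sum_xp_g(x),
\]
and (i) follows from Theorem \ref{thm: main} (ii).

The sequence also identifies $\coh^2(\X_k,W\Oo)_{\Q}/\mathcal E$ with $\coh^2_{\mathrm{crys}}(\widetilde X)_{\Q}^{<1}$. Hence
\[
\nu(D(X))-\nu(\coh^2_{\mathrm{crys}}(\widetilde X)_{\Q})=\nu(\mathcal E/\ker\mathrm{sp})+\nu(\coker\mathrm{sp}),
\]
and (ii) follows from Theorem \ref{thm: main} (i).
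\end{proof}

\subsection{The Milnor fiber.}\label{section: milnor} In this section $k=\mathbb{F}_q$. We recall Deligne's integrality theorem \cite[Expos\'e XXI, 5.2.2]{SGA7}. For $Z/k$ proper, the Frobenius eigenvalues on $\coh^i(Z_{\overline k},\Ql)$ are algebraic integers, and they are divisible by $q$ if $i>\dim Z$.

\begin{Lemma}\label{lemma: l versus p} If $Z/k$ is proper of dimension at most $2$, then $\nu(\coh^2(Z_{\overline k},\Ql))=\nu(\coh^2(Z_{\overline k},W\Oo))$.
\end{Lemma}

\begin{proof} The alternating sums of $\nu(\coh^i)$ agree in the two theories, since both are determined by the slope $<1$ factor of the zeta function \cite[Cor.\ 1.3]{BBE07}. For $i\ge3$ both terms vanish. For $i=0$ both count geometric connected components. For $i=1$ both equal the dimension of the maximal semi-abelian quotient of $\mathrm{Pic}^0_{\mathrm{red}}(Z_{\overline k})$. So the terms with $i=2$ agree.
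\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: milnor}] Replace $\X$ by a normal projective closure of an integral affine neighborhood of $x$. Its generic fiber is geometrically integral, because $\X$ stays normal at the rational point $x$ after every finite extension. After such an extension, choose $Y$ and $G$ as in Theorem \ref{thm: alteration}, and let $Y_x$ be the geometric fiber of $Y$ over $x$.

Over the smooth locus of $\X_K$, the trace makes $\Ql$ a direct summand of the derived direct image of $\Ql$ from $Y_K$. By proper base change, $\coh^2(M)$ embeds in $\coh^2(Y_x,\RR\Psi_Y\Ql)^G$. We have $\RR^0\Psi_Y\Ql=\Ql$. For $a\ge1$, the sheaf $\RR^a\Psi_Y\Ql$ has a finite resolution by sums of constant sheaves $\Ql(-a)$ on closed strata \cite{RZ82}. By integrality, the sheaves with $a\geq 1$ contribute only slopes at least $1$. Therefore
\[
\nu(\coh^2(M))\le\nu(\coh^2(Y_x,\Ql)^G)=\nu(\coh^2((Z_x)_{\overline k},\Ql))=\nu(\coh^2((Z_x)_{\overline k},W\Oo)),
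\]
using Lemma \ref{lemma: l versus p} in the last step. Apply Proposition \ref{prop: localization} (i) and (ii) over the completed maximal unramified extension of $\Lambda$. The right-hand side is at most $u(x)$, which equals $p_g-h^1(E,\Oo_E)$ by Proposition \ref{prop: u for surfaces}.

Near $x$ the vanishing cycles are supported at $x$. This fact and the resolution $S$ of $(\X_{\overline k},x)$ give exact sequences
\begin{gather*}
\coh^2_x(\X_{\overline k},\Ql)\to\coh^2_c(M)\to\coh^2(M),\\
\coh^1(E,\Ql)\to\coh^2_x(\X_{\overline k},\Ql)\to\coh^2_E(S,\Ql).
\end{gather*}
The last group is spanned by the classes of the components of $E$, so it has slope $1$. As $\nu(\coh^1(E,\Ql))=h^1(E,\Oo_E)$, we get $\nu(\coh^2_c(M))\le p_g$.
\end{proof}

\subsection{Rational singularities in higher dimension.}

\begin{proof}[Proof of Corollary \ref{cor: rational}] By (\ref{eq: devissage}), the map $\coh^n(\X_k,W\Oo)\to\coh^n(\widetilde X,W\Oo)$ is an isomorphism. So $e(\X_k)=0$. An isocrystal with slopes less than $1$ and $\nu=0$ is zero. Theorem \ref{thm: main} therefore shows that $\mathrm{sp}$ is bijective and that $N^{n-1}=0$.

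Now let $\X_k$ be a $\Q$-factorial klt threefold. For $p>5$ it is Cohen--Macaulay with rational singularities \cite{ABL22}, and it is strongly $F$-regular in codimension two \cite{ST20}. So $(*)$ holds and a resolution as required exists. For $p>42$ it is locally quasi-$F$-split \cite{KTTWYY24}, so $u(x)=0$ for all $x$ by Lemma \ref{lemma: u basics}.
\end{proof}

For surfaces, rationality implies $u=0$ by Proposition \ref{prop: u for surfaces}. For $n\ge3$ our argument needs $u=0$ as a separate hypothesis, and we do not know whether $N^{n-1}=0$ for all rational singularities. We end by showing that the bound on the rank of $N$ is attained.

\begin{ex} Let $k=\overline{\mathbb F}_p$, and let $\X$ be a degeneration of quartic surfaces defined over a $p$-adic field, with special fiber $\{wf_3(x,y,z)+f_4(x,y,z)=0\}$ for general forms $f_3$ and $f_4$. The only singularity of $\X_k$ is a triple point. It has $p_g=1$, and its exceptional curve $E$ is elliptic. The resolution is a rational surface, so $\coh^1(E,\Ql)$ embeds in $\coh^2(\X_k,\Ql)$. The latter embeds in $\coh^2(X_{\Kbar},\Ql)$, because an isolated hypersurface singularity of dimension two has no vanishing cycles in degree $1$. By the weight-monodromy theorem for surfaces \cite{RZ82}, this two-dimensional space of weight $1$ lies in the image of $N$. So $\rk N=2=2p_g$.
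\end{ex}

\end{document}
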